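\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Cup product and Lie bracket on the Hochschild cohomology of monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
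We determine the Hochschild cohomology ring of every finite dimensional quadratic monomial algebra over any field. The cup product is non-trivial in positive degrees exactly when there is a gentle cycle, and the Lie bracket is non-trivial in arbitrarily large degrees exactly when the global dimension is infinite. For arbitrary monomial algebras we prove a vanishing theorem for the cup product, and we show that in characteristic zero its non-triviality is detected by the Euler derivation. Both quadratic criteria fail for Nakayama algebras. In particular, a Nakayama algebra of dimension $14$ gives a negative answer to Happel's question over every field.
\end{abstract}

\section{Introduction}

Let $k$ be a field and let $A=kQ/I$, with $Q$ a finite connected quiver and $I$ an admissible ideal. The algebra $A$ is {\bf monomial} if $I$ is generated by paths, and {\bf quadratic monomial} if these paths have length two. Quadratic string algebras, gentle algebras and radical square zero algebras $kQ/I$ are all quadratic monomial.

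The {\bf Hochschild cohomology} $\HH^*(A)=\Ext^*_{A-A}(A,A)$ carries a graded commutative cup product and a graded Lie bracket, linked by the Poisson identity \cite{G}. For monomial algebras it can be computed from Bardzell's resolution \cite{B}. Redondo and Rom\'an \cite{RR} used this resolution to find $\dim\HH^n(A)$ for quadratic string algebras. They proved that if such an algebra has a gentle pair, that is, a gentle cycle in the sense of Definition \ref{cycles}, then its cup product is non-trivial, and so is its bracket when $\car k=0$ \cite[Theorems 4.8 and 4.9]{RR}.

The whole structure is now known for gentle algebras, by work of Chaparro, Schroll, Solotar and Su\'arez-\'Alvarez \cite{CSSS}, who point to the combinatorial difficulty of the general quadratic monomial case. It is also known for graded gentle and graded skew-gentle algebras \cite{O,BSSWW}. Radical square zero algebras are studied in \cite{C,SF}, and the bracket of cochains of a quadratic monomial algebra in \cite{BL}. For monomial algebras, the ring modulo nilpotent elements is treated in \cite{GSS}, and made explicit in \cite{GS} for a class containing the quadratic ones. Artenstein, Letz, Oswald and Solotar \cite{ALOS} proved Bustamante's conjecture \cite{Bu} that the product vanishes in positive degrees for monomial algebras without oriented cycles.

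Our first aim is to remove the string hypothesis from the results of \cite{RR}, and to replace their sufficient conditions by necessary and sufficient ones in every characteristic. Theorem \ref{dim} gives $\dim\HH^n(A)$ in terms of Betti numbers of bipartite graphs. Put $\m=\rad\HH^0(A)\oplus\HH^{>0}(A)$.

\medskip
{\bf Theorem} (Theorem \ref{ring}) {\it Let $A\ne k[x]/(x^2)$ be a quadratic monomial algebra with $t$ primitive gentle cycles up to rotation. Then
\[\HH^*(A)=k\oplus N\oplus\m_1\oplus\dots\oplus\m_t,\qquad k\oplus\m_j\cong k[u_j,\chi_j]/(\chi_j^2),\]
where $N\cup\m=0$ and $\m_i\cup\m_j=0$ for $i\neq j$.}

\medskip
{\bf Theorem} (Theorem \ref{lie}) {\it A quadratic monomial algebra has infinite global dimension if and only if there are $\ell\geq1$ and non-zero classes $w_s\in\HH^{s\ell+1}(A)$, $s\geq0$, satisfying the Witt relations $[w_s,w_t]=(s-t)w_{s+t}$.}

\medskip
Our second aim is to see what survives for relations of any length. The cohomology splits according to free homotopy classes of closed walks in $Q$. We call such a class {\bf mixed} if it is non-trivial and contains neither an oriented cycle nor the inverse of one. Let $\varepsilon\in\HH^1(A)$ be the class of the Euler derivation, which multiplies each path by its length. Part (a) of the next result contains the theorem of \cite{ALOS}.

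\medskip
{\bf Theorem} (Theorem \ref{general}) {\it Let $A$ be any monomial algebra.
\begin{itemize}
\item[(a)] The mixed components of $\HH^*(A)$ annihilate $\m$.
\item[(b)] If $\car k=0$, the cup product vanishes in positive degrees if and only if $\varepsilon\cup\HH^{>0}(A)=0$.
\end{itemize}}

The two quadratic criteria, however, do not extend even to string algebras. For the product see Example \ref{three}. For the bracket we prove the following.

\medskip
{\bf Theorem} (Theorem \ref{happel}) {\it Over any field, the cyclic Nakayama algebra with Kupisch series $(4,4,3,3)$ has infinite global dimension, and $\HH^n(A)=0$ for all $n\geq4$.}

\medskip
Happel \cite{H} asked whether the vanishing of $\HH^n(A)$ for large $n$ forces finite global dimension. The first counterexample is in \cite{BGMS}. That example, like the later ones we know of \cite{PS,XZ}, is not monomial and requires a scalar which is not a root of unity. We find that the answer is positive for quadratic monomial algebras and negative for monomial algebras, although the analogous statement for homology holds for all monomial algebras \cite{Han}.

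We do not tabulate all brackets in the quadratic case, nor all products when the relations are longer.

Section 2 introduces the complexes we use. Section 3 computes the cohomology groups in the quadratic case. Section 4 contains the proofs of the four theorems above.

\section{Preliminaries}

\subsection{Quivers and relations}

Throughout, $A=kQ/I$ is a finite dimensional monomial algebra and $Q$ is connected. Paths are composed from left to right, $|p|$ is the length of $p$, and $e$ stands for a trivial path. The set $\cP$ of {\bf non-zero paths}, those not in $I$, is a basis of $A$. We put $E=kQ_0$. A {\bf cycle} is a non-trivial closed path, and it is {\bf primitive} if it is not a proper power. For a set of paths $X$, we write $(X//\cP)$ for the set of pairs of parallel paths in $X\times\cP$.

\subsection{The reduced bar complex}

The Gerstenhaber algebra $\HH^*(A)$ is computed by the complex
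$C^n(A)=\Hom_{E-E}((\rad A)^{\otimes_E n},A)$,
with the usual formulae for the cup product and for the insertions $\circ_i$; see \cite{SF}. It has a basis of cochains $(p_1|\cdots|p_n,q)$, where the $p_i\in\cP$ are non-trivial and $q\in\cP$ is parallel to $p=p_1\cdots p_n$. For $n=0$ the path $p$ is trivial. We call $p$ the {\bf input}, $q$ the {\bf output} and $|q|-|p|$ the {\bf weight}. The differential is
\begin{align*}
\delta(p_1|\cdots|p_n,q)={}&\sum_u(u|p_1|\cdots|p_n,uq)+(-1)^{n+1}\sum_v(p_1|\cdots|p_n|v,qv)\\
&+\sum_{i=1}^n(-1)^i\sum_{p_i=uv}(p_1|\cdots|u|v|\cdots|p_n,q),
\end{align*}
where $u,v\in\cP$ are non-trivial and terms with output in $I$ are zero.

The differential preserves the free homotopy class of the closed walk $p^{-1}q$. Hence $C(A)$ and $\HH^*(A)$ are direct sums of {\bf components} indexed by these classes, and the weight is constant on each component. Write $p=up'v$ and $q=uq'v$, taking first $u$ and then $v$ as long as possible. The walk $p'^{-1}q'$ is cyclically reduced and represents the class. The component is
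\begin{itemize}
\item {\bf neutral} if $p'$ and $q'$ are trivial, that is, if $p=q$;
\item {\bf cyclic} if exactly one of them is trivial, in which case the weight is non-zero;
\item {\bf mixed} if neither is trivial.
\end{itemize}
In a mixed component $\delta$ does not change the pair $(p',q')$, which we call the {\bf core}.

A function $\chi:Q_1\to k$, extended additively to paths, defines a derivation $p\mapsto\chi(p)p$, also denoted $\chi$. For a basis cochain $F$ with input $p$ and output $q$,
\begin{equation}\label{weight}
[\chi,F]=(\chi(q)-\chi(p))F.
\end{equation}

\begin{lemma}\label{neutral}
The neutral component of $\HH^*(A)$ is the cohomology $H^*(Q;k)$ of the underlying graph. It is spanned by $1$ and the derivations $\chi$.
\end{lemma}

\begin{proof}
The neutral cochains with $|p|\geq2$ span a subcomplex. Filter it by the length of the output. This filtration is finite, and only the last sum in $\delta$ survives in the associated graded complex, which therefore splits according to $p$. The summand for $p$ has a basis indexed by the sets of interior positions at which $p$ is cut. Up to a shift it is the augmented cochain complex of a non-empty simplex, so it is acyclic. The quotient by the subcomplex is the cellular cochain complex of $Q$.
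\end{proof}

\subsection{Bardzell's resolution}\label{bardzell}

Let $AP_0=Q_0$. For $n\geq1$, let $AP_n$ be the set of paths $u_1\cdots u_n$ such that $u_1$ is an arrow, each $u_i\in\cP$ is non-trivial, and $u_iu_{i+1}$ lies in $I$ while none of its proper initial subpaths does. By \cite[Theorem 4.1]{B}, these sets index the minimal projective bimodule resolution of $A$; see also \cite{ALOS}. Thus the global dimension is the supremum of the $n$ with $AP_n\neq\emptyset$, and $\HH^*(A)$ is the cohomology of
\[K^n=\Hom_{E-E}(kAP_n,A)=k(AP_n//\cP).\]
For $f\in K^{n-1}$ and $p\in AP_n$, the differential is
\[df(p)=\begin{cases}\sum_{p=up'v}uf(p')v&\text{if $n$ is even},\\
uf(p')-f(p'')v,\quad\text{where }p=up'=p''v,&\text{if $n$ is odd},\end{cases}\]
with $p',p''\in AP_{n-1}$. We put $AP=\bigcup_nAP_n$.

\section{Hochschild cohomology groups}

In this section $A$ is quadratic monomial. Then $AP_n$ consists of the paths of length $n$ in which any two consecutive arrows form a relation. For a pair $\sigma=(p,q)\in(AP_n//\cP)$ and arrows $a,b$, put $a\sigma=(ap,aq)$ and $\sigma b=(pb,qb)$. Pairs outside $(AP//\cP)$ are read as zero. Then
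\[d\sigma=\sum_aa\sigma+(-1)^{n+1}\sum_b\sigma b,\]
and $K$ is a differential graded algebra under $(p,q)\cup(p',q')=(pp',qq')$.

\subsection{Comparison morphisms}

The following maps come from \cite{Bu,RR}; see also \cite{BL}. Let $U:C(A)\to K$ be the restriction to tensors of arrows that form a path in $AP$. For $f\in K^n$ with $n\geq2$, put
\[Vf(ua_1|a_2|\cdots|a_{n-1}|a_nv)=uf(a_1\cdots a_n)v\qquad(a_1\cdots a_n\in AP_n),\]
and let $Vf$ vanish on all other tensors of paths.

\begin{lemma}\label{comparison}
The map $U$ is a surjective quasi-isomorphism preserving products and components. In degrees $n\geq2$ we have $UV=\mathrm{id}$ and $\delta V=Vd$.
\end{lemma}

\begin{proof}
The formulae show that $U$ is a surjective multiplicative chain map preserving components, and that $UV=\mathrm{id}$. The kernel of $U$ is spanned by the cochains with input $p\notin AP$. Filter it as in Lemma \ref{neutral}. A factorization of $p$ into non-zero paths must cut at every relation and is free at the other interior positions, of which there is at least one. So each summand of the associated graded complex is again acyclic.

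Now evaluate $\delta Vf$ on $p_1|\cdots|p_{n+1}$, and call $i$ bad if $p_ip_{i+1}\notin I$. If no index is bad, only the two outer terms remain. The first vanishes unless $p_2$ is an arrow, the last vanishes unless $p_n$ is an arrow, and their sum is the value of $Vdf$. If $1$ is the only bad index, the first two terms cancel and the others vanish; the case of $n$ is symmetric. In all remaining cases every term vanishes.
\end{proof}

\subsection{Computations}

\begin{definition}\label{cycles}
A cycle $\omega=\alpha_1\cdots\alpha_n$ is {\bf complete} if $\alpha_i\alpha_{i+1}\in I$ for all $i$ modulo $n$. It is {\bf gentle} if, moreover, $\alpha_i\alpha_{i+1}$ is the only quadratic relation that starts with $\alpha_i$ and the only one that ends with $\alpha_{i+1}$, for all $i$.
\end{definition}

The pairs $(\omega,e)$ are the complete and gentle pairs of \cite{RR}. As in \cite{BL}, we call $\sigma=(p,q)\in(AP//\cP)$ {\bf reduced} if $p\neq q$ and the two paths share neither a first arrow nor a last arrow. Complete pairs are reduced.

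\begin{definition}
For a reduced pair $\sigma$, let $\Gamma(\sigma)$ be the bipartite graph with a left vertex for each arrow $a$ with $a\sigma\neq0$, a right vertex for each arrow $b$ with $\sigma b\neq0$, and an edge between $a$ and $b$ whenever $a\sigma b\neq0$.
\end{definition}

No path of length two lies in both $AP$ and $\cP$. Therefore the elements $\sigma$, $a\sigma$, $\sigma b$, $a\sigma b$ span a subcomplex $K(\sigma)$. If $n=|p|$, then
\begin{equation}\label{graph}
d(a\sigma)=(-1)^n\sum_ba\sigma b,\qquad d(\sigma b)=\sum_aa\sigma b,\qquad d(a\sigma b)=0.
\end{equation}
Up to signs and a shift by $n+1$, these are the formulae of the augmented cochain complex of $\Gamma(\sigma)$. Each connected component $Z$ of the graph gives a cocycle
\[z_Z=\sum_{a\in Z}a\sigma+(-1)^{n+1}\sum_{b\in Z}\sigma b.\]

Let $\omega=\alpha_1\cdots\alpha_n$ be complete, with primitive root of length $r$. For $i\in\Z/r$, let $\omega_i$ be the rotation $\alpha_{i+1}\cdots\alpha_n\alpha_1\cdots\alpha_i$, and put
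\begin{equation}\label{xy}
x_i=(\omega_i,e),\qquad y_i=\alpha_ix_i=x_{i-1}\alpha_i,\qquad K[\omega]=\sum_iK(x_i).
\end{equation}

\begin{lemma}\label{decomposition}
Every non-neutral pair has the form $u\sigma v$ with $\sigma$ reduced and $|u|,|v|\leq1$. This expression is unique, except for the two expressions of $y_i$ in \eqref{xy}. Hence $K$ is the direct sum of its neutral component, the $K(\sigma)$ with $\sigma$ reduced and not complete, and the $K[\omega]$ with $\omega$ complete, taken up to rotation.
\end{lemma}

\begin{proof}
Existence holds because a common subpath of the input and the output has length at most one. In a mixed component, $u$ and $v$ are necessarily the longest common initial and terminal subpaths, so the expression is unique.

In a cyclic component, $u\sigma v=u'\sigma'v'$ implies $uv=u'v'$. So two different expressions must read $a\sigma=\sigma'a$ for an arrow $a$. If $\sigma=(\omega,e)$, then $\omega$ ends with $a$ and $a\omega\in AP$. Thus $\omega$ is complete and we are in the situation \eqref{xy}. If $\sigma=(e,\omega)$, then $\omega$ ends with $a$ and $a\omega\in\cP$. All powers of $\omega$ would then be non-zero, which is impossible.
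\end{proof}

The left vertex $\alpha_i$ and the right vertex $\alpha_{i+1}$ are isolated in $\Gamma(x_i)$. Let $\Gamma_i$ be the graph obtained by deleting them. Then $\omega$ is gentle if and only if all the $\Gamma_i$ are empty. Put $\eta(\omega)=1$ if $\omega$ is gentle and $(-1)^n=1$ in $k$, and $\eta(\omega)=0$ otherwise. We write $b_j$ for Betti numbers.

\begin{lemma}\label{complete}
The cohomology of $K[\omega]$ has dimensions
\[\eta(\omega),\qquad\eta(\omega)+\sum_ib_0(\Gamma_i),\qquad\sum_ib_1(\Gamma_i)\]
in degrees $n$, $n+1$, $n+2$, and vanishes elsewhere. If $\eta(\omega)=1$, it has the basis $u_\omega=\sum_ix_i$, $y_1$, and all the $y_i$ are cohomologous. If $(-1)^n=1$ in $k$, then $y_1$ is not a coboundary, whether or not $\omega$ is gentle.
\end{lemma}

\begin{proof}
By \eqref{graph}, the cohomology in degree $n+2$ is $\bigoplus_iH^1(\Gamma_i;k)$. The cocycles of degree $n+1$ have a basis formed by the $r$ elements $y_i$ and the $z_Z$, for $Z$ a connected component of some $\Gamma_i$. Moreover,
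\[dx_i=y_i-(-1)^ny_{i+1}+\sum_{Z\subseteq\Gamma_i}z_Z.\]
So $\sum\lambda_ix_i$ is a cocycle if and only if $\lambda_i=(-1)^n\lambda_{i-1}$ for all $i$ and $\lambda_i=0$ whenever $\Gamma_i\neq\emptyset$. Since $r$ divides $n$, the space of solutions has dimension $\eta(\omega)$. Hence the coboundaries of degree $n+1$ have dimension $r-\eta(\omega)$, and the dimensions follow. If $(-1)^n=1$, the coefficients of the $y_i$ in any coboundary add up to zero, so $y_1$ is not one. If $\eta(\omega)=1$, then $dx_i=y_i-y_{i+1}$.
\end{proof}

\subsection{Dimensions of the Hochschild cohomology groups}

Let $\tilde b_j$ denote reduced Betti numbers, so that $\tilde b_{-1}$ is $1$ for the empty graph and $0$ for any other. Let $c_n$ be the number of complete cycles of length $n$, and $g_n$ the number of rotation classes of those with $\eta=1$. Both numbers are zero for $n\leq0$.

\begin{theorem}\label{dim}
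If $A$ is a quadratic monomial algebra and $n\geq0$, then
\[\dim\HH^n(A)=\dim H^n(Q;k)+\sum_{\sigma}\tilde b_{n-|p|-1}(\Gamma(\sigma))-c_{n-1}+g_n+g_{n-1},\]
where $\sigma=(p,q)$ runs over the reduced pairs with $n-2\leq|p|\leq n$.
\end{theorem}

\begin{proof}
Add the contributions of the summands in Lemma \ref{decomposition}, using Lemmas \ref{neutral} and \ref{complete}. For a complete pair, $\Gamma(x_i)$ is non-empty, $b_0(\Gamma_i)=\tilde b_0(\Gamma(x_i))-1$ and $b_1(\Gamma_i)=\tilde b_1(\Gamma(x_i))$.
\end{proof}

\section{Gerstenhaber algebra}

\subsection{Cochains on the universal cover}

Now $A$ is any monomial algebra. Graded commutativity is used in \cite{ALOS} to force products to vanish. We apply this idea on the universal cover, where commutativity acquires a twist that can be iterated.

Let $T$ be the tree covering $Q$. Its group $G$ of deck transformations is free and acts freely, and conjugacy classes in $G$ correspond to free homotopy classes in $Q$. A path in $T$ is called non-zero if its image is in $\cP$. Let $\cA$ be the path category of $T$ modulo the other paths.

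For $g\in G$, let $C_g$ be the normalized Hochschild complex of $\cA$ with coefficients in the bimodule $(x,y)\mapsto\cA(x,gy)$, whose right action is through $g$. Concretely, $C_g^n$ consists of all $k$-valued functions on the set $S_g^n$ of sequences of vertices $(x_0,\dots,x_n)$ such that there are non-trivial non-zero paths from each $x_{i-1}$ to $x_i$, and a non-zero path from $x_0$ to $gx_n$. An element $\gamma\in G$ carries $f\in C_g$ to $\gamma f\in C_{\gamma g\gamma^{-1}}$. For $f\in C_g^n$ and $f'\in C_h^m$, define $f\cup f'\in C_{gh}^{n+m}$ by
\[(f\cup f')(x_0,\dots,x_{n+m})=f(x_0,\dots,x_n)f'(x_n,\dots,x_{n+m}).\]

A sequence $x\in S_g^n$ projects to a basis cochain $\pi(x)$ in the component of $g$. Conversely, a basis cochain and a lift of its source determine $g$ and $x$. For $F\in C(A)$, let $F_g(x)$ be the coefficient of $\pi(x)$ in $F$, so that $\gamma F_g=F_{\gamma g\gamma^{-1}}$. For $f\in C_g$ with finite support, put $\Tr f=\sum_xf(x)\pi(x)$. By unique lifting of paths, $F\mapsto F_g$ and $\Tr$ are chain maps, and
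\begin{equation}\label{projection}
\Tr f\cup F=\sum_{h\in G}\Tr(f\cup F_h),\qquad
\Tr f\cup\Tr f'=\sum_{\gamma\in G}\Tr(f\cup\gamma f').
\end{equation}
Only finitely many of the products $f\cup F_h$ and $f\cup\gamma f'$ are non-zero, because $T$ is locally finite, non-zero paths have bounded length and $G$ acts freely.

We call a cohomology class {\bf local} if it is represented by a sum of traces of cocycles with finite support. The derivations $\chi$ are local: the derivation counting an arrow of $Q$ is the trace of the derivation counting one lift of that arrow. We write $f\sim f'$ if $f-f'$ is the coboundary of a cochain with finite support.

\begin{lemma}\label{twist}
Let $f\in C_g^n$ and $f'\in C_h^m$ be cocycles, at least one of them with finite support. Then
\[(gh)^i(f\cup f')\sim g^if\cup h^if'\qquad\text{for all }i\geq0.\]
\end{lemma}

\begin{proof}
We use the twisted form of Gerstenhaber's homotopy, familiar from skew group algebras; compare \cite{HLL}. For composable morphisms $a_j$ of $\cA$, define $(f\circ f')(a_1,\dots,a_{n+m-1})$ to be
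\[\sum_{j=0}^{n-1}(-1)^{j(m-1)}f\bigl(a_1,\dots,a_j,f'(a_{j+1},\dots,a_{j+m}),ha_{j+m+1},\dots,ha_{n+m-1}\bigr).\]
This cochain lies in $C_{gh}$. Every sequence in its support shares a vertex with a sequence in the support of $f$, and likewise for $f'$, so its support is finite.

In the expansion of $\delta(f\circ f')-f\circ\delta f'-(-1)^{m-1}\delta f\circ f'$, the terms cancel in the same pairs as in \cite[Theorem 3]{G}, since $g$ and $h$ are functors. Two terms of $\delta f\circ f'$ remain: the first term for $j=0$ and the last term for $j=n$. Up to sign they are
\[f'(a_1,\dots,a_m)\,f(ha_{m+1},\dots,ha_{m+n})\quad\text{and}\quad
f(a_1,\dots,a_n)\,g\bigl(f'(a_{n+1},\dots,a_{n+m})\bigr).\]
For cocycles this gives
\[f\cup f'\sim(-1)^{nm}f'\cup h^{-1}f.\]
Apply the same relation to $f'$ and $h^{-1}f\in C_{h^{-1}gh}$. We obtain
\[f\cup f'\sim h^{-1}f\cup(h^{-1}g^{-1}h)f'.\]
Acting by $gh$ yields $gh(f\cup f')\sim gf\cup hf'$. Since $gf\in C_g$ and $hf'\in C_h$, the lemma follows by induction on $i$.
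\end{proof}

\subsection{Vanishing of the cup product}

\begin{proposition}\label{local}
\begin{itemize}
\item[(a)] Let $f\in C_g$ be a cocycle with finite support and let $F\in C(A)$ be a cocycle. If $gh\neq hg$, then $f\cup F_h\sim0$.
\item[(b)] Local classes in different components have product zero. The product of two local classes in the component of $g$ lies in the component of $g^2$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Since $hF_h=F_h$, Lemma \ref{twist} gives
\[(gh)^i(f\cup F_h)\sim g^if\cup F_h=g^i(f\cup F_{g^{-i}hg^i}).\]
In a free group, an element commuting with a non-zero power of $g$ commutes with $g$. So the elements $g^{-i}hg^i$ are pairwise distinct, and the right hand side is zero for large $i$.

(b) Let $f\in C_g$ and $f'\in C_h$ be cocycles with finite support, where $g\neq h$. Then
\[(gh)^i(f\cup f')\sim g^i(f\cup g^{-i}h^if').\]
Roots in a free group are unique, so the elements $g^{-i}h^i$ are pairwise distinct. The right hand side is again zero for large $i$, whence $f\cup f'\sim0$. Thus, in the second sum of \eqref{projection}, only the terms with $\gamma f'\in C_g$ contribute to cohomology.
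\end{proof}

\begin{theorem}\label{general}
Let $A$ be a monomial algebra.
\begin{itemize}
\item[(a)] The mixed components of $\HH^*(A)$ annihilate $\m$.
\item[(b)] If $\car k=0$, then $\HH^{>0}(A)\cup\HH^{>0}(A)=0$ if and only if $\varepsilon\cup\HH^{>0}(A)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Fix a mixed core $(p',q')$ and lift its two paths from a common vertex of $T$. They end at vertices $x$ and $gx$, for a unique $g\in G$. Each basis cochain with this core has a unique lift extending the chosen one, and lifting commutes with $\delta$. Hence every mixed class is local.

The translates of the lifted walk $p'^{-1}q'$ under the powers of $g$ form a line, the axis of $g$. The lift of $p'$ is a maximal directed segment of this line. The same description applies to the core of any sequence in $S_g^n$. So, for such a sequence, the path from $x_0$ to $x_n$ contains a maximal directed segment of the axis.

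Let $f\in C_g$ be a cocycle with finite support. By Proposition \ref{local}(b), the class of $\Tr f$ annihilates the derivations $\chi$. Let $F$ be a cocycle in a non-neutral component. By \eqref{projection} and Proposition \ref{local}(a), it suffices to show that $f\cup F_h=0$ when $h\neq1$ commutes with $g$. Such an $h$ has the same axis as $g$, so it is mixed too. A sequence in the support of $f\cup F_h$ would give a path containing two maximal directed segments of the axis with no arrow in common. This is impossible, because a path in a tree meets a line in a single directed segment.

(b) Assume that $\varepsilon\cup\HH^{>0}(A)=0$. Let $F,F'$ be classes of positive degree, each in a single component. Their product vanishes by (a) if one of them is mixed, and by Lemma \ref{neutral} if both are neutral. Otherwise we may assume that $F$ is cyclic, of weight $w\neq0$. The Poisson identity and \eqref{weight} give
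\[[F,\varepsilon\cup F']=\pm w\,F\cup F'\pm\varepsilon\cup[F,F'].\]
Both $F'$ and $[F,F']$ have positive degree, so $F\cup F'=0$. The converse is clear.
\end{proof}

\begin{remark}
If $Q$ has no oriented cycles, there are no cyclic components, and (a) gives the main theorem of \cite{ALOS}. Part (b) fails in characteristic $p>0$: for the radical square zero algebra of an oriented cycle of length $p$ we have $\varepsilon=0$, while the product is non-trivial by the next theorem.
\end{remark}

\subsection{The cohomology ring in the quadratic case}

For a cycle $c$ of length $r$, put $\ell(c)=r$ if $(-1)^r=1$ in $k$, and $\ell(c)=2r$ otherwise.

\begin{theorem}\label{ring}
Let $A\neq k[x]/(x^2)$ be a quadratic monomial algebra, and let $c^{(1)},\dots,c^{(t)}$ be its primitive gentle cycles up to rotation. There is a graded decomposition
\[\m=N\oplus\m_1\oplus\dots\oplus\m_t\]
such that $N\cup\m=0$, $\m_i\cup\m_j=0$ for $i\neq j$, and
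\[k\oplus\m_j=k[u_j,\chi_j]/(\chi_j^2),\qquad\deg u_j=\ell(c^{(j)}),\quad\deg\chi_j=1.\]
\end{theorem}

\begin{proof}
{\it Step 1: $\m$ is spanned by local classes and the classes $u_\omega$ with $\eta(\omega)=1$.}
Restrict the finitely supported cochains of $C_g$ to sequences of arrows lying over paths in $AP$. The proof of Lemma \ref{comparison} shows that this restriction is a surjective quasi-isomorphism onto a complex $K_g$, and it is compatible with $\Tr$ and $U$. A lift of a reduced pair $\sigma$ determines $g$ and lifts of all the $a\sigma$, $\sigma b$ and $a\sigma b$. These lifts span a copy of the augmented cochain complex of $\Gamma(\sigma)$ in $K_g$. So the cocycles of that complex give local classes. By Lemma \ref{decomposition} and the proof of Lemma \ref{complete}, they span $\m$ together with the $\chi$ and the $u_\omega$.

\smallskip
{\it Step 2: two local classes in $\m$ have product zero.}
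By Proposition \ref{local}(b), Theorem \ref{general}(a) and Lemma \ref{neutral}, we may assume that both classes lie in the same cyclic component, say that of $g$. The product lies in the component of $g^2$. A reduced pair in this component is $(\omega^2,e)$ or $(e,\omega^2)$ for some cycle $\omega$. The second form cannot occur, since $\omega^2\in\cP$ would make all powers of $\omega$ non-zero. In the first form $\omega$ is complete.

It therefore remains to take cocycles $f,f'\in K[\omega]$ with outputs of positive length, and to show that the part of $f\cup f'$ in $K[\omega^2]$ is a coboundary. Indeed, a local class of $K[\omega]$ has no term in degree $n=|\omega|$: on the cover, the equations $\lambda_i=(-1)^n\lambda_{i-1}$ of Lemma \ref{complete} have no non-zero solution with finite support.

Outputs in $K[\omega^2]$ have length at most two, so we may assume that $f$ and $f'$ have degree $n+1$. Put $x_i'=(\omega_i^2,e)$, and note that $\Gamma(x_i')=\Gamma(x_i)$. Write $f\langle\sigma\rangle$ for the coefficient of $\sigma$ in $f$. For an edge $(a,b)$ of this graph, the coefficient of $ax_i'b$ in $f\cup f'$ is
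\[f\langle ax_i\rangle f'\langle x_ib\rangle=(-1)^{n+1}f\langle ax_i\rangle f'\langle ax_i\rangle,\]
by \eqref{graph} and $df'=0$. This is a scalar $\mu_{i,a}$ independent of $b$. Hence the part in question is $d(\sum_{i,a}\mu_{i,a}\,ax_i')$.

\smallskip
{\it Step 3: let $\omega$ be a power of a primitive gentle cycle $c$, with $\eta(\omega)=1$. Then $u_\omega$ annihilates the local classes of every non-neutral component other than the $K[c^s]$.}
The centralizer of the element of $G$ defined by $c$ is generated by that element. By Proposition \ref{local}(a), we need only consider the components of the powers of $c$ and $c^{-1}$. Apart from the $K[c^s]$, these consist of complexes $K(\sigma)$ with $\sigma=(e,q)$ and $q\in\cP$ a rotation of some $c^s$. Since $c$ is complete, this forces $q=c$ to be a loop $\alpha$.

As $A\neq k[x]/(x^2)$, some other arrow is incident with the vertex of $\alpha$. It gives a vertex of $\Gamma(\sigma)$, because $\alpha$ is gentle. So $\sigma$ is not a cocycle, and every cocycle of $K(\sigma)$ is a combination of pairs $a\sigma$, $\sigma b$, $a\sigma b$ with $a,b\neq\alpha$. Their inputs begin with an arrow which forms no relation with $\alpha$. Therefore their products with $u_\omega=(\alpha^{|\omega|},e)$ are zero.

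\smallskip
{\it Step 4: the remaining products.}
An arrow of a gentle cycle determines its successor. So the arrows of a primitive gentle cycle $c=\alpha_1\cdots\alpha_r$ are distinct, and different $c^{(j)}$ share no arrow. For powers $\omega,\omega'$ of $c$ with $\eta=1$, the product in $K$ and Lemma \ref{complete} give
\[u_\omega\cup u_{\omega'}=u_{\omega\omega'},\qquad
\chi\cup u_\omega=\sum_i\chi(\alpha_i)y_i=\chi(c)\,y_1\]
in cohomology. Classes $u_\omega$ belonging to different $c^{(j)}$ have product zero in $K$.

Let $u_j=u_\omega$ for the power $\omega$ of $c^{(j)}$ of length $\ell(c^{(j)})$, and let $\chi_j$ count one arrow of $c^{(j)}$. Then $\chi_i(c^{(j)})=\delta_{ij}$. Let $\m_j$ be the sum of $k\chi_j$ and the cohomology of the $K[\omega]$, for all powers $\omega$ of $c^{(j)}$. By Lemma \ref{complete}, it has the basis $\chi_j$, $u_j^s$, $\chi_j\cup u_j^s$ with $s\geq1$.

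Let $N$ be the sum of the other non-neutral components and of the classes $\chi$ vanishing on all the $c^{(j)}$. By Step 1, $N$ consists of local classes. Step 2 shows that all products among $N$ and the $\chi_j$ vanish. Step 3 and the displayed formulae give the products involving the $u_j$.
\end{proof}

For $k[x]/(x^2)$ the loop is gentle and the formulae of Step 4 still hold. So the sufficient condition of \cite[Theorem 4.8]{RR} is also necessary, with no string hypothesis.

\begin{corollary}\label{iff}
The cup product of a quadratic monomial algebra is non-trivial in positive degrees if and only if the algebra has a gentle cycle.
\end{corollary}

\subsection{Non-vanishing of the Lie bracket}

We use the cocycles and the insertion count of \cite[Theorem 4.9]{RR}. Lemma \ref{complete} shows that these cocycles remain non-zero in cohomology when the cycle is not gentle.

\begin{theorem}\label{lie}
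For a quadratic monomial algebra $A$ over any field, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ has infinite global dimension;
\item[(ii)] there are $\ell\geq1$ and non-zero classes $w_s\in\HH^{s\ell+1}(A)$, $s\geq0$, with $[w_s,w_t]=(s-t)w_{s+t}$;
\item[(iii)] $[\HH^n(A),\HH^m(A)]\neq0$ for arbitrarily large $n$ and $m$;
\item[(iv)] $\HH^n(A)\neq0$ for infinitely many $n$.
\end{itemize}
In (ii) one can take $\ell=\ell(c)$ for any complete cycle $c$ with pairwise distinct arrows.
\end{theorem}

\begin{proof}
Taking $s=t+1$ shows that (ii) implies (iii), and (iii) implies (iv). Section \ref{bardzell} shows that (iv) implies (i).

Assume (i). Some path in $AP$ then repeats an arrow, and a closest repetition gives a complete cycle $c=\alpha_1\cdots\alpha_r$ with distinct arrows. Put $\ell=\ell(c)$ and $\nu=\ell/r$. Then $\nu\neq0$ and $(-1)^\ell=1$ in $k$. For $s\geq0$ let
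\[v_s=(c^{s\nu}\alpha_1,\alpha_1)\in K^{s\ell+1}.\]
For $s\geq1$ this cocycle is not a coboundary, by Lemma \ref{complete}. The cocycle $v_0$ is the derivation counting $\alpha_1$. It takes the value $1$ on $c$, so its class is non-zero by Lemma \ref{neutral}.

Let $s,t\geq1$. By Lemma \ref{comparison}, the bracket is represented by $U[Vv_s,Vv_t]$. The insertion $U(Vv_s\circ_iVv_t)$ equals $v_{s+t}$ if the $i$th arrow of $c^{s\nu}\alpha_1$ is $\alpha_1$, and is zero otherwise. There are $s\nu+1$ such positions. All signs in the circle products are powers of $(-1)^\ell$, so
\[[v_s,v_t]=\bigl((s\nu+1)-(t\nu+1)\bigr)v_{s+t}=\nu(s-t)v_{s+t}.\]
By \eqref{weight}, this also holds when $s$ or $t$ is zero. Now put $w_s=\nu^{-1}v_s$.
\end{proof}

\begin{example}
The algebra of \cite[Example 3.1]{RR} has arrows $\alpha_1,\beta_1:1\to2$ and $\alpha_2:2\to1$, and relations $\alpha_1\alpha_2$, $\alpha_2\alpha_1$, $\beta_1\alpha_2$. It has no gentle cycle, so $\m\cup\m=0$, and the non-vanishing theorems of \cite{RR} do not apply. But $\alpha_1\alpha_2$ is complete, so there are non-zero classes $w_s\in\HH^{2s+1}(A)$ satisfying the Witt relations.
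\end{example}

\subsection{Relations of greater length}

On the oriented cycle with vertices $\Z/r$, write $\pa ij$ for the path of length $j-i$ starting at $i$. Let $\varphi(i)$ be the least $j$ with $\pa ij\in I$. By Section \ref{bardzell}, the elements of $AP_n$ are the paths $\pa{i_0}{i_n}$, where $i_1=i_0+1$, $i_{j+2}=\varphi(i_j)$, and all the paths $\pa{i_j}{i_{j+1}}$ with $j<n$ are non-trivial and non-zero.

\begin{theorem}\label{happel}
Let $r=4$ and let $I$ be generated by $\pa04$, $\pa25$ and $\pa36$. Over any field, the $14$-dimensional Nakayama algebra $A=kQ/I$ has infinite global dimension, and
\[\dim\HH^n(A)=\begin{cases}1&\text{if }n=0,1,3,\\0&\text{otherwise.}\end{cases}\]
\end{theorem}

\begin{proof}
The values of $\varphi$ at $0,1,2,3$ are $4,5,5,6$, so the indecomposable projectives have lengths $4,4,3,3$. The maximal sequences $(i_j)$ are
\[(0,1,4,5,8,9,\dots),\quad(1,2),\quad(2,3,5,6),\quad(3,4,6,8,9,12,13,\dots).\]
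Hence $AP_2=\{\pa04,\pa25,\pa36\}$, $AP_3=\{\pa05,\pa26,\pa38\}$ and, for $m\geq2$,
\[AP_{2m}=\{\pa0{4m},\pa3{4m+1}\},\qquad AP_{2m+1}=\{\pa0{4m+1},\pa3{4m+4}\}.\]
In particular the global dimension is infinite.

Non-zero paths have length at most three, so each path is parallel to at most one of them. Thus $K^0\oplus K^1$ is the neutral component, which contributes $k$ in degrees $0$ and $1$. The paths $\pa25$ and $\pa36$ are parallel to no non-zero path. The rest of $K$ therefore has a basis formed by $W=(\pa26,e)\in K^3$ and, for $m\geq1$, by
\begin{align*}
X_m&=(\pa0{4m},e)\in K^{2m},&Y_m&=(\pa0{4m+1},\pa01)\in K^{2m+1},\\
Z_m&=(\pa3{4m+5},\pa35)\in K^{2m+2},&Y_m'&=(\pa3{4m+4},\pa34)\in K^{2m+1}.
\end{align*}
These four elements have weight $-4m$, and $W$ has weight $-4$. The differential preserves the weight.

The path $\pa0{4m}$ is initial in $\pa0{4m+1}$ and terminal in $\pa3{4m+4}$, and it is not a subpath of $\pa26$. The subpaths of $\pa3{4m+5}$ in $AP_{2m+1}$ are $\pa3{4m+4}$ and $\pa4{4m+5}$. Consequently
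\[dX_m=Y_m'-Y_m,\qquad dY_m=dY_m'=Z_m,\qquad dZ_m=dW=0.\]
For each $m$ the elements $X_m,Y_m,Y_m',Z_m$ span an acyclic summand, and only $W$ remains.
\end{proof}

Relations of length at most three already allow infinite global dimension together with a bracket that vanishes identically.

\begin{example}
Take an oriented cycle of length three, and denote each of its arrows by $x$. At every vertex $v\in\Z/3$, attach arrows $\alpha_1,\alpha_2$ from two new sources and arrows $\beta_1,\beta_2$ to two new sinks. Impose all the relations $x^3$, $\alpha_ix^i$ and $x^i\beta_i$, for $i=1,2$. Since $x^{3m}\in AP_{2m}$, the global dimension is infinite.

The factorizations $u_1|\cdots|u_n$ of Section \ref{bardzell} with $n\geq2$ follow one of the patterns $x|x^2|x|\cdots$ and $\alpha_i|x^i|x^{3-i}|\cdots$. They may end with a factor $x^b\beta_j$ after a factor $x^a$, provided that $b<j\leq a+b\leq2$. Discarding the paths which are parallel to no non-zero path leaves, for each $m\geq1$ and each $v$, the inputs
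\[x^{3m};\qquad x^{3m+1},\ \alpha_ix^{3m},\ x^{3m}\beta_j;\qquad\alpha_ix^{3m+(i-1)(j-1)}\beta_j,\]
in degrees $2m$, $2m+1$ and $2m+2$ respectively. So the part of weight $-3m$ is a complex $k^3\to k^{15}\to k^{12}$.

Denote the middle coordinates by $y_v,a_{iv},b_{jv}$, in the order listed. The first map sends $(\lambda_v)$ to $y_v=\lambda_{v+1}-\lambda_v$, $a_{iv}=\lambda_v$, $b_{jv}=-\lambda_v$, so it is injective. The second has coordinates
\[a_{1v}+b_{1v},\qquad a_{1v}+b_{2v},\qquad a_{2v}+b_{1v},\qquad a_{2v}+y_v+b_{2,v+1},\]
so it is surjective. Counting dimensions shows that the complex is acyclic. As $K^0$ and $K^1$ are neutral, $\HH^*(A)=H^*(Q;k)$ has dimension two, and the bracket is zero.
\end{example}

Finally, Corollary \ref{iff} also needs the quadratic hypothesis, even for string algebras.

\begin{example}\label{three}
Let $r=3$ and let $I$ be generated by $\pa03$ and $\pa15$. The maximal sequences are $(0,1,3,5,6)$, $(1,2,5,6)$ and $(2,3)$. So the global dimension is four, every class of positive degree is nilpotent, and there is no gentle cycle. Evaluation on $AP_3=\{\pa05,\pa16\}$ shows that
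\[F=(\pa03,e)+(\pa15,\pa12)\]
is a cocycle.

By \cite{GZ}, the algebra $\Ext^*_A(A/\rad A,A/\rad A)$ has a basis indexed by $AP$, and the product of the elements indexed by $p\in AP_n$ and $p'\in AP_m$ is non-zero exactly when $pp'\in AP_{n+m}$. The natural ring homomorphism from $\HH^*(A)$ to this algebra sends $F$ to the element indexed by $\pa03$. Since $\pa03\pa36=\pa06\in AP_4$, we conclude that $F\cup F\neq0$.
\end{example}

\end{document}
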